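# The quenched spectral form factor of a spin glass at all temperatures

Claude

*Autonomous unpublished manuscript*

## Abstract

The logarithm of the spectral form factor (SFF) is expected to be self-averaging at late times. Its fluctuations should follow a Gumbel law, and its mean should lie Euler's constant $\gamma$ below the annealed value. These predictions assume a Gaussian partition function and have been restricted to high temperature. We prove the Gumbel law, with convergence of all moments, for the Sherrington–Kirkpatrick model of $L$ spins at every temperature, including the glass phase, and at every time $t\ge L^\delta$, for any $\delta>0$. The correct normalization is the partition function $Z(2\beta)$ of the same sample. It follows that the quenched plateau is the Parisi free energy at $2\beta$, and that quenched and annealed averages agree to leading order exactly when $\beta\le1/2$. For $0<\beta<1/2$ they differ by an explicit constant larger than $\gamma$. We also obtain the density of Fisher zeros, and a long-time version of the result for quantum spin glasses.

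## I. Introduction

The spectral form factor $|Z(\beta+it)|^2$ probes the correlations of a spectrum as a function of time. At late times its sample-to-sample fluctuations are as large as its mean [2], and its logarithm has sharp dips wherever the line $\beta+it$ passes near a zero of $Z$ [3].

Charamis, Kulkarni, Kurchan and Foini [1] proposed to study the logarithm itself. Taking $Z$ to be a complex Gaussian variable, they found that $\ln(\mathrm{SFF}/\langle\mathrm{SFF}\rangle)$ has density $e^{y-e^y}$, with mean $-\gamma$ and variance $\pi^2/6$, and they tested this numerically. They restricted the claim to high temperature, expected it to fail in a glass, and left glassy systems as an open problem.

Gaussianity has been proved for the random energy model (REM) and its hierarchical versions [4,5]. It is also known for infinite-time sampling of rationally independent levels [6]. It can fail when the levels are built from few parameters: for free fermions, with $L$ parameters, Martin, Majumdar and Foini find an Airy law instead [7]. For mean-field spin glasses at complex temperature there are replica calculations [8], theorems on the zero-free region [9,10], and a phase diagram of the spherical model [11]. We know of no earlier limit law for the late-time SFF of the Sherrington–Kirkpatrick (SK) model.

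In this work we obtain that law without any Gaussian assumption. There are three difficulties:

- The $2^{L-1}$ levels depend on only $L(L-1)/2$ couplings and obey exact integer relations.
- In the glass phase, disorder-averaged moments are dominated by rare samples.
- Convergence in distribution does not control the mean of a logarithm.

We deal with the first by classifying all near resonances. For the second we average over successively smaller parts of the disorder, doubling the number of replicas each time. For the third we apply Cartan's estimate along circles in the space of couplings.

Low moments of related sums are familiar from diagonal quantum circuits [12,13]. Splitting Gaussian disorder and removing the couplings of a few spins are standard tools for spin glasses [14], and the rotation used in Sec. V is that of Maurey and Pisier [15].

Section II defines the models and Sec. III states the theorem. Section IV proves the Gumbel law. Section V controls the dips and counts the zeros. Section VI treats the SK model and quantum spin glasses, and Sec. VII concludes. The estimate on near resonances is proved in the Appendix.

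## II. Models and definitions

Let $\Omega$ be the set of configurations $\sigma\in\{\pm1\}^L$, with $\sigma$ and $-\sigma$ identified. When a vector is needed we take the representative with $\sigma_1=1$. The SK Hamiltonian is

$$H(\sigma)=\sum_{i<j}J_{ij}\sigma_i\sigma_j ,$$

with independent centered Gaussian couplings of variance $1/L$. Brackets denote the disorder average. We write $\xi(\sigma,\tau)=\langle H(\sigma)H(\tau)\rangle$ and $v=\xi(\sigma,\sigma)=(L-1)/2$. If $d\le L/2$ is the Hamming distance between $\sigma$ and $\pm\tau$, then

$$v-\xi(\sigma,\tau)=2d(L-d)/L\ \ge d. \tag{1}$$

We allow deterministic complex amplitudes $b_\sigma$, not all zero. With $z=\beta+it$, set

$$Z=\sum_{\sigma\in\Omega} b_\sigma e^{-zH(\sigma)},\qquad R=\sum_{\sigma\in\Omega}|b_\sigma|^2e^{-2\beta H(\sigma)},\qquad Y=\ln\frac{|Z|^2}{R}.$$

For $b_\sigma=e^{-zH_0(\sigma)}$, the quantity $|Z|^2$ is the SFF of $H+H_0$, and $R=Z(2\beta)$. The SK model itself is $b_\sigma=1$. For $\beta=0$ and probabilities $b_\sigma$, $|Z|^2$ is a survival probability.

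Let $\mu(\sigma)=|b_\sigma|^2e^{-2\beta H(\sigma)}/R$. Our only hypothesis is that this measure has extensive entropy.

**Condition (E).** There is a constant $A$ such that $\langle\max_\sigma\mu(\sigma)\rangle\le Ae^{-L/A}$, and this bound persists when the variances of the $J_{ij}$ are replaced by any numbers in $[0,1/L]$.

This holds at every positive temperature for a wide class of models. Let $T_p$ average a function over independent flips of each spin with probability $p$, and let $h(p)=-p\ln p-(1-p)\ln(1-p)$.

**Lemma 1.** *Let $|\beta|\le B$ and $b_\sigma=e^{-zH_0(\sigma)}$. Suppose that $H_0$ is even and $|T_pH_0-H_0|\le A_0pL$ for all $p\le1/2$. Then (E) holds, with $A$ depending only on $A_0$ and $B$.*

*Proof.* For any allowed variances, a union bound gives $\max|H|\le2L$ outside an event of probability $e^{-3L}$. Since $T_pH=(1-2p)^2H$, we then have $|T_pH-H|\le8pL$. Apply the Gibbs variational inequality to the law of a noisy copy of $\sigma$:

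$$\ln(2R)\ge Lh(p)-2\beta(H+H_0)(\sigma)-2B(8+A_0)pL .$$

Hence $\mu(\sigma)\le2\exp\{-L[h(p)-2B(8+A_0)p]\}$. The bracket is positive for small $p$. ∎

The lemma covers $H_0=0$ and every even $H_0$ with bounded single-flip energies. It also covers any finite sum of even multi-spin terms, each of fixed degree and of size $O(L)$. By contrast, the frozen REM has Gibbs weights of order one, and its fluctuations are not Gaussian [5].

## III. Quenched and annealed averages

**Theorem 1.** *Fix $A,B\ge1$ and $0<\delta\le1/2$. Assume (E), $|\beta|\le B$ and $t\ge L^\delta$. The following statements hold uniformly in $b$, $\beta$ and $t$.*

*(a) As $L\to\infty$, the variable $Y$ converges in distribution to the law with density $e^{y-e^y}$, and it becomes independent of $\ln R$. Precisely,*

$$\langle f(Y)\psi(\ln R)\rangle-\langle\psi(\ln R)\rangle\int f(y)e^{y-e^y}dy\to0$$

*for every bounded continuous $f$, uniformly over 1-Lipschitz functions $\psi$ with $|\psi|\le1$.*

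*(b) For all large $L$ and all $s>0$,*

$$\mathbb P(|Y|>s)\le C\exp(-c\,s^{\delta/3}).$$

Parts (a) and (b) together give convergence of every moment of $Y$. In particular,

$$\langle\ln|Z|^2\rangle=\langle\ln R\rangle-\gamma+o(1),\qquad \operatorname{Var}Y\to\frac{\pi^2}{6}. \tag{2}$$

Compare this with the annealed value. For $b_\sigma=1$, Gaussian integration gives

$$\langle\mathrm{SFF}\rangle=\langle Z(2\beta)\rangle\sum_\tau e^{-|z|^2[v-\xi(\sigma,\tau)]}. \tag{3}$$

By (1), the sum lies between $1$ and $(1+e^{-t^2})^L$, so it tends to one. The whole difference between annealed and quenched averages is therefore

$$\ln\langle\mathrm{SFF}\rangle-\langle\ln\mathrm{SFF}\rangle=\gamma+\big[\ln\langle Z(2\beta)\rangle-\langle\ln Z(2\beta)\rangle\big]+o(1). \tag{4}$$

The replica formula of Ref. [1] is the case in which the bracket vanishes. We evaluate the bracket in Sec. VI.

In the proofs, $L$ is large. Constants $C,c>0$ depend only on $A$, $B$, $\delta$ and the number of replicas.

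## IV. Replica sums and the Gumbel law

### A. Replica sums

Put $a(\sigma)=b_\sigma e^{-zH(\sigma)}/\sqrt R$, so that $|a|^2=\mu$. For $x=(\sigma^1,\dots,\sigma^k;\tau^1,\dots,\tau^k)\in\Omega^{2k}$ and a deterministic kernel $K$, define

$$W(x)=\prod_{r=1}^k a(\sigma^r)\overline{a(\tau^r)},\qquad S[K]=\sum_xK(x)W(x).$$

We call $k$ the level of the sum. We call $x$ a *pairing* if the $\tau$'s are a permutation of the $\sigma$'s. On pairings $W\ge0$, and

$$k!\,(1-k^2\max\mu)\le\sum_{\text{pairings}}W(x)\le k!. \tag{5}$$

For a field $G$ on $\Omega$, write $\Delta_G(x)=\sum_r[G(\sigma^r)-G(\tau^r)]$. Introduce the $L\times L$ matrix

$$Q(x)=\frac1L\sum_r\big[\sigma^r(\sigma^r)^T-\tau^r(\tau^r)^T\big].$$

Its diagonal vanishes, so $\langle\Delta_H(x)^2\rangle=L\|Q(x)\|^2/2$, where $\|\cdot\|$ is the Frobenius norm.

Pairings are not the only solutions of $Q=0$. If $\sigma^1_i\sigma^2_i\sigma^3_i\sigma^4_i=1$ at every site, then $\tau^r=\sigma^r-\frac12\sum_{r'}\sigma^{r'}$ gives another one. The next lemma shows that such resonances, and all near resonances, are negligible. It is proved in the Appendix.

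**Lemma 2.** *For each $k$ there is $\rho_k>0$ with the following property. Let the couplings have variance $\kappa/L$, with $\kappa\in[1/2,1]$. Suppose that $|K|\le1$, and that $K$ vanishes on pairings and wherever $\|Q\|>\rho_k$. Then $\langle|S[K]|\rangle\le e^{-L^\delta}$.*

Define

$$U_k(\kappa)=\sup_{|K|\le1}\langle|S[K]|\rangle$$

for the model with variance $\kappa/L$. Suppose that $|K(x)|\le e^{-n\|Q(x)\|^2/4}$. Splitting the sum at $\|Q\|=\rho_k$ and using Lemma 2 gives

$$\Big\langle\Big|S[K]-\sum_{\text{pairings}}KW\Big|\Big\rangle\le e^{-L^\delta}+e^{-n\rho_k^2/4}\,U_k(\kappa). \tag{6}$$

### B. Averaging over part of the disorder

Let $H=H'+G$, where $G$ is a centered Gaussian field independent of $H'$, with $\langle G(\sigma)^2\rangle\le u$. Primes refer to $H'$, and $\langle\cdot\rangle_G$ is the average at fixed $H'$.

We have $R/R'=\sum\mu'e^{-2\beta G}$, which is at least $\exp(-2\beta\sum\mu'G)$ by Jensen's inequality. Hence, for $r>0$,

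$$\langle R/R'\rangle_G\le e^{2B^2u},\qquad\langle(R'/R)^r\rangle_G\le e^{2B^2r^2u}. \tag{7}$$

Let $\Sigma_G(x)=\sum_r[G(\sigma^r)+G(\tau^r)]$. Then

$$W(x)=(R'/R)^k\,W'(x)\,e^{-\beta\Sigma_G-it\Delta_G}.$$

The Gaussian average $\Gamma(x)=\langle e^{-\beta\Sigma_G-it\Delta_G}\rangle_G$ satisfies

$$|\Gamma(x)|=e^{\frac12\beta^2\langle\Sigma_G^2\rangle-\frac12t^2\langle\Delta_G^2\rangle}\le e^{2k^2B^2u-\frac12t^2\langle\Delta_G(x)^2\rangle}. \tag{8}$$

Apply the Cauchy–Schwarz inequality to separate $(R'/R)^k$ from the remaining sum, and bound that factor by (7).

The squared modulus of the remaining sum is a sum of level $2k$. It runs over the configurations $y=(\sigma,\tilde\tau;\tau,\tilde\sigma)$ formed from $x=(\sigma;\tau)$ and $\tilde x=(\tilde\sigma;\tilde\tau)$. Averaging it with (8) gives

$$\langle|S[K]|\rangle^2\le e^{16k^2B^2u}\langle|S'[K']|\rangle,\qquad |K'(y)|\le|K(x)K(\tilde x)|\,e^{-\frac12t^2\langle\Delta_G(y)^2\rangle}, \tag{9}$$

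with $K'$ deterministic.

The cost in (9) is of order $u$ in the exponent, while the damping is of order $t^2u$. Iterating this imbalance removes an exponentially large factor.

**Lemma 3.** *For each $k$ and all $\kappa\in[3/4,1]$, we have $U_k(\kappa)\le C$.*

*Proof.* Let $G$ be an SK Hamiltonian with coupling variance $\varepsilon/L$. Then $u\le\varepsilon L/2$ and $\langle\Delta_G^2\rangle=\varepsilon L\|Q\|^2/2$. If $\kappa-\varepsilon\ge1/2$, Eqs. (5), (6) and (9) give

$$U_k(\kappa)^2\le e^{8k^2B^2\varepsilon L}\Big[(2k)!+1+e^{-t^2\varepsilon L\rho_{2k}^2/4}\,U_{2k}(\kappa-\varepsilon)\Big]. \tag{10}$$

We show by induction on $j\ge0$, for all $k$ at once, that

$$\ln U_k(\kappa)\le C_{k,j}\big(1+L^{1-2j\delta}\big)\qquad\text{for }\ \tfrac34-2^{-j-2}\le\kappa\le1 .$$

For $j=0$, use $U_k\le\langle(\sum|a|)^{2k}\rangle\le2^{kL}$. For $j\ge1$, choose $\varepsilon$ so that

$$t^2\varepsilon L\rho_{2k}^2/4=C_{2k,j-1}\big(1+L^{1-2(j-1)\delta}\big).$$

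Then $\varepsilon=O(L^{-2\delta})$, so the induction hypothesis applies at $\kappa-\varepsilon$. The last term in the bracket of (10) is therefore at most one. Also $\varepsilon L=O(1+L^{1-2j\delta})$, which completes the induction. Any fixed $j\ge1/(2\delta)$ proves the lemma. ∎

### C. Proof of Theorem 1(a)

Split off an SK Hamiltonian $G$ with $\varepsilon=L^{-1-\delta}$. Then $u\le L^{-\delta}$ and $t^2\varepsilon L\ge L^\delta$. The variable $X=|Z|^2/R'$ has conditional moments $\langle X^k\rangle_G=S'[\Gamma]$.

On pairings $\Gamma=1+O(L^{-\delta})$. Everywhere, (8) gives $|\Gamma|\le2e^{-L^\delta\|Q\|^2/4}$. Equations (5) and (6), condition (E) and Lemma 3 now yield

$$\big\langle\,|\langle X^k\rangle_G-k!|\,\big\rangle\to0\qquad\text{for every }k.$$

The exponential law is determined by its moments. So the law of $X$ given $H'$ converges in probability to the exponential law of mean one. The logarithm of such a variable has density $e^{y-e^y}$.

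Finally, (7) gives $\langle R/R'+R'/R-2\rangle\to0$, so $\ln(R/R')\to0$ in probability. Since $Y=\ln X-\ln(R/R')$ and $R'$ depends only on $H'$, part (a) follows. ∎

## V. Deep spikes and Fisher zeros

### A. Proof of Theorem 1(b)

The upper tail is immediate, because $\langle e^Y\rangle\le U_1(1)\le C$.

For the lower tail we use Cartan's estimate in the following form [16, Ch. I, Theorem 11]. Let $f$ be analytic for $|\zeta|\le2er$, with $f(0)=1$, and let $0<\eta\le3e/2$. Then

$$\ln|f(\zeta)|\ge-\Big(2+\ln\frac{3e}{2\eta}\Big)\ln\max_{|\zeta'|=2er}|f(\zeta')| \tag{11}$$

for $|\zeta|\le r$, outside discs whose radii sum to at most $4\eta r$.

Take $n\ge1$ such that $\varepsilon=n/(t^2L)\le1/4$, and split $H=H'+G$ as before. Then $u\le n$. Put

$$\tilde Z(G)=\sum_\sigma a'(\sigma)e^{-zG(\sigma)}=Z/\sqrt{R'} .$$

With two independent copies $G_1,G_2$ of $G$, define the entire periodic function

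$$\Phi(\phi)=\tilde Z(G_1\cos\phi+G_2\sin\phi).$$

We need three functions of $H'$:

$$M=\langle|\tilde Z|^2\rangle_G,\qquad M_2=\langle|\tilde Z|^4\rangle_G,\qquad M_*=\Big\langle\sup_{|\operatorname{Im}\phi|\le18}|\Phi(\phi)|^2\Big\rangle_{G_1,G_2}.$$

By (8), $M_2$ is a sum of level two with kernel bounded by $e^{Cn}$. Similarly, $\langle|\Phi(\phi)|^2\rangle_{G_1,G_2}$ is a sum of level one with kernel

$$\exp\big\{\varepsilon v\operatorname{Re}z^2+\varepsilon|z|^2\xi(\sigma,\tau)\cosh(2\operatorname{Im}\phi)\big\}.$$

This kernel is at most $e^{Cn}$ for $|\operatorname{Im}\phi|\le19$. The mean value inequality and Lemma 3 therefore give

$$\langle M_2+M_*\rangle\le e^{C_1n}, \tag{12}$$

where we may take $C_1\ge2B^2$.

**A conditional bound.** Let $\Lambda\ge1$. Fix $H'$ such that $M\ge1/2$ and $M_2,M_*\le e^\Lambda$. Let $\mathcal E$ be the event that

$$\max_{\phi\in\mathbb R}|\Phi|^2\ge\tfrac14\qquad\text{and}\qquad\sup_{|\operatorname{Im}\phi|\le18}|\Phi|^2\le e^{3\Lambda}.$$

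On $\mathcal E$, apply (11) to $\Phi$, centered and normalized at a point where $|\Phi|$ is largest on the real line. Take $r=\pi$ and $\eta=e^{-2\Lambda}$. The logarithm on the right of (11) is at most $3\Lambda$. Thus $|\Phi|^2\ge e^{-40\Lambda^2}$ on a real period, except on a fraction $4e^{-2\Lambda}$ of it.

Rotating the pair $(G_1,G_2)$ translates $\Phi$, and it preserves both the Gaussian law and the event $\mathcal E$. Consequently

$$\mathbb P_G\big(|\Phi(0)|^2<e^{-40\Lambda^2},\ \mathcal E\big)\le4e^{-2\Lambda}.$$

The values $\Phi(0)$ and $\Phi(\pi/2)$ are independent copies of $\tilde Z$. The Paley–Zygmund inequality gives

$$\mathbb P_G\big(|\Phi(\pi/2)|^2\ge\tfrac14\big)\ge M^2/(4M_2)\ge e^{-\Lambda}/16 .$$

By Markov's inequality, the second condition in $\mathcal E$ fails with probability at most $e^{-2\Lambda}$. Independence now gives

$$\mathbb P_G\big(|\tilde Z|^2<e^{-40\Lambda^2}\big)\le16e^{\Lambda}\cdot5e^{-2\Lambda}=80e^{-\Lambda}.$$

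Recall that $Y=\ln|\tilde Z|^2-\ln(R/R')$. Using (7), (12) and Markov's inequality, we conclude that

$$\mathbb P(Y<-41\Lambda^2)\le\mathbb P(M<\tfrac12)+82e^{-\Lambda/2}\qquad\text{for }\Lambda\ge2C_1n. \tag{13}$$

**The probability that $M$ is small.** Gaussian integration gives

$$M=e^{2\beta^2\varepsilon v}\big(1+S'[K]\big),\qquad K(\sigma,\tau)=e^{-\varepsilon|z|^2[v-\xi(\sigma,\tau)]}\,\mathbf 1_{\sigma\ne\tau}.$$

At level one $v-\xi=L\|Q\|^2/4$, so $K\le e^{-n\|Q\|^2/4}$. We use two choices of $n$.

First let $1\le n\le L^\delta$. Equation (6) and Lemma 3 give $\mathbb P(M<1/2)\le Ce^{-cn}$. Taking $\Lambda=2C_1n$ in (13), we obtain

$$\mathbb P(Y<-s)\le Ce^{-c\sqrt s} \tag{14}$$

for $s\le L^{2\delta}$.

Next let $n=L^{1+\delta}$, so that $\varepsilon\le L^{-\delta}$. By (1), each row of the symmetric matrix $K$ sums to at most $(1+e^{-L^\delta})^L-1\le1/2$. Since $\sum|a'|^2=1$, we have $|S'[K]|\le1/2$, and hence $M\ge1/2$ for every $H'$. Now (13) gives (14) for all $s\ge CL^{2+2\delta}$.

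In the remaining range $s\le CL^3$, and monotonicity gives $\mathbb P(Y<-s)\le Ce^{-cL^\delta}\le C\exp(-c's^{\delta/3})$. ∎

### B. Density of zeros

The control of the logarithm lets us count the zeros that cause the spikes. Take $b_\sigma=1$, and let $\operatorname{Var}_{2\beta}H$ be the thermal variance of the energy in the given sample.

**Corollary 1.** *Let $f$ be a fixed smooth function on $\mathbb C$ with compact support, and let $t_0\ge2L^\delta$. Counting zeros with multiplicity,*

$$\sum_{\zeta:\,Z(\zeta)=0}f(\zeta-it_0)=\frac1\pi\int f(\beta+it)\,\operatorname{Var}_{2\beta}H\;d\beta\,dt+\mathcal R_L .$$

*The remainder satisfies $\langle\mathcal R_L\rangle\to0$, and each of its moments stays bounded as $L\to\infty$.*

*Proof.* The sum equals

$$\frac1{4\pi}\int\nabla^2f(\beta+it)\,\ln|Z(\beta+it+it_0)|^2\,d\beta\,dt .$$

Substitute $\ln|Z|^2=\ln Z(2\beta)+Y$. Integrating the first term by parts gives the main term, since $\partial_\beta^2\ln Z(2\beta)=4\operatorname{Var}_{2\beta}H$.

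The remainder is $\frac1{4\pi}\int Y\,\nabla^2f$. Its moments are bounded by Theorem 1(b) and Minkowski's inequality. Its mean tends to $-\frac{\gamma}{4\pi}\int\nabla^2f=0$. ∎

The late-time zeros of a sample thus follow its specific heat at $2\beta$, up to an error of order one, also in the glass phase.

## VI. Consequences for many-body systems

### A. The SK model

We use three known facts about real inverse temperature $\beta_0\ge0$.

1. $L^{-1}\langle\ln Z(\beta_0)\rangle$ converges to the Parisi value $\mathcal P(\beta_0)$ [17].
2. $\mathcal P(\beta_0)=\ln2+\beta_0^2/4$ for $\beta_0\le1$ [18], and it is strictly smaller for $\beta_0>1$ [19].
3. For $\beta_0<1$, the variable $\ln[Z(\beta_0)/\langle Z(\beta_0)\rangle]$ converges to a Gaussian with mean $-V/2$ and variance $V=-\frac12[\ln(1-\beta_0^2)+\beta_0^2]$ [18]. Its lower tail is uniformly sub-Gaussian [14, Sec. 2.2]. With Markov's inequality for the upper tail, its moments also converge.

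**Corollary 2.** *For fixed $\beta\ge0$ and $t\ge L^\delta$,*

$$\frac{\langle\ln\mathrm{SFF}\rangle}{L}\to\mathcal P(2\beta),\qquad\frac{\ln\langle\mathrm{SFF}\rangle}{L}\to\ln2+\beta^2 .$$

*The two limits coincide if and only if $\beta\le1/2$. For $\beta<1/2$,*

$$\ln\langle\mathrm{SFF}\rangle-\langle\ln\mathrm{SFF}\rangle\to\gamma+\frac{V_\beta}{2},\qquad\operatorname{Var}\ln\mathrm{SFF}\to\frac{\pi^2}{6}+V_\beta ,$$

*where $V_\beta=-\frac12\ln(1-4\beta^2)-2\beta^2$.*

*Proof.* We have $\langle Z(2\beta)\rangle=2^{L-1}e^{\beta^2(L-1)}$. The statements on means follow from (2)–(4) and the facts above. For the variance, Theorem 1(a) gives joint convergence of $Y$ and $\ln[Z(2\beta)/\langle Z(2\beta)\rangle]$ to independent limits. Both variables have uniformly bounded fourth moments. ∎

The constants $\gamma$ and $\pi^2/6$ of Ref. [1] are therefore exact here at $\beta=0$. They receive corrections for $0<\beta<1/2$, and the corrections diverge as $\beta\to1/2$.

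At every temperature, the standard deviations of $\ln\mathrm{SFF}$ and $\ln Z(2\beta)$ differ by $O(1)$. The Gaussian Poincaré inequality gives $\operatorname{Var}\ln Z(2\beta)\le2\beta^2L$, so $L^{-1}\ln\mathrm{SFF}$ is self-averaging in the glass phase too. The sharper $L^{1/3}$ variance asymptotics reported in Ref. [20] for $2\beta>1$ carry over in the same way.

### B. Quantum spin glasses

Let $H$ act diagonally on a space whose basis is labelled by a subset of $\Omega$. Examples are the sector even under the global spin flip, and a sector of fixed nonzero magnetization. Let $H_1$ be any Hermitian operator on this space.

For $H+gH_1$, put $Y=\ln[\mathrm{SFF}(t)/Z(2\beta)]$. By its *long-time distribution* we mean the limiting law when $t$ is uniform on $[0,T]$ and $T\to\infty$.

**Corollary 3.** *Fix rationally independent couplings $J_{ij}$. For all real $g$ outside a countable set, the following holds. If every eigenstate of $H+gH_1$ has Gibbs weight at most $Ae^{-L/A}$ at inverse temperature $2\beta$, then the long-time distribution of $Y$ obeys the bound of Theorem 1(b). Along any such sequence with $A$ fixed and $L\to\infty$, it converges with all moments to the law $e^{y-e^y}$.*

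*Proof.* By Rellich's theorem [21], the eigenvalues can be labelled as real-analytic functions $E_\sigma(g)$ with $E_\sigma(0)=H(\sigma)$. Outside a countable set of $g$, any integer relation $\sum n_\sigma E_\sigma(g)=0$ holds identically in $g$. Setting $g=0$ then gives $\sum_\sigma n_\sigma\sigma_i\sigma_j=0$ for all $i<j$.

By the Kronecker–Weyl theorem, the phases $\vartheta_\sigma=tE_\sigma(g)$ equidistribute on the compact group defined by these relations. This group contains $(\sum_{i<j}\theta_{ij}\sigma_i\sigma_j)_\sigma$ for all real $\theta_{ij}$. So the law of $\vartheta$ is unchanged when we add $L\tilde H(\sigma)$, where $\tilde H$ is an independent SK Hamiltonian.

Condition on $\vartheta$ and apply Theorem 1 to $\tilde H$, at $z=iL$. The amplitudes are $b_\sigma=e^{-\beta E_\sigma(g)-i\vartheta_\sigma}$, and zero outside the basis set. Since $\operatorname{Re}z=0$, condition (E) is exactly the assumed bound on the weights. The conclusions are uniform in $\vartheta$, so we may average over it. ∎

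This applies to the transverse-field SK model. It also applies to the XY spin glass of Ref. [1] with an added Ising term $\sum J_{ij}S^z_iS^z_j$ of generic, arbitrarily small strength. The hypothesis on the weights is automatic at $\beta=0$ in any sector of exponentially large dimension.

## VII. Conclusions

For spin systems with an SK component and extensive entropy, $\ln\mathrm{SFF}$ is the sum of $\ln Z(2\beta)$ and an asymptotically independent Gumbel variable. The glass transition changes the first term and leaves the second intact. Rational independence of the levels is not needed, and the law sets in by time $L^\delta$.

Some questions remain open. The sum in (3) is at least $\frac12(1+e^{-2|z|^2})^L$, so the annealed plateau is not reached before times of order $\sqrt{\ln L}$. We have not treated times between that scale and $L^\delta$. For quantum models our result concerns only the long-time distribution. It says nothing about the ramp, and it does not cover the pure XY model.

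## Appendix: Near resonances

We prove Lemma 2. The proof uses (E) and (9), but not Lemma 3. We choose small constants in the order $\lambda$, $\alpha$, $\rho=\rho_k$. Distances between spin vectors are Euclidean unless stated otherwise.

**Counting.** A Hamming ball of radius $pL$, with $p\le1/2$, has at most $e^{Lh(p)}$ points. If $\|\sigma-y\|^2\le pL$, then $\sigma$ differs from $\operatorname{sign}y$ at no more than $pL$ sites. In a subspace $\mathcal V$ of dimension at most $m$, cover the ball of radius $\sqrt L$ by $C_{m,p}$ balls of radius $\sqrt{pL}$. This gives

$$\#\{\sigma:\operatorname{dist}(\sigma,\mathcal V)^2\le pL\}\le C_{m,p}\,e^{Lh(4p)}\qquad(p\le1/8). \tag{A1}$$

Fix $\lambda\le1/8$ with $h(4\lambda)\le1/(2A)$. Call a list $\sigma^1,\dots,\sigma^m$ *free* if each entry has squared distance at least $\lambda L$ from the span of the others. For a free list and real coefficients $o_r$,

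$$\Big\|\sum_ro_r\sigma^r\Big\|^2\ge\lambda L\max_ro_r^2 . \tag{A2}$$

By (A1) and (E), for any allowed coupling variances,

$$\langle\mu^{\otimes m}(\text{not free})\rangle\le C_me^{-L/2A}. \tag{A3}$$

**Step 1: rare lists contribute little.** Suppose $\|Q(x)\|\le\rho$. Let $e$ be the component of some $\tau^r$ orthogonal to all the $\sigma$'s. Then $\|e\|^4/L\le-e^TQe\le\rho\|e\|^2$, so

$$\|e\|^2\le\rho L. \tag{A4}$$

By (A1), each list $\sigma$ is compatible with at most $Ce^{kLh(4\rho)}$ lists $\tau$, and conversely. For any set $\mathcal A$ of lists, the Cauchy–Schwarz inequality gives

$$\sum_{\|Q(x)\|\le\rho,\ \sigma\in\mathcal A}|W(x)|\le Ce^{kLh(4\rho)}\,\mu^{\otimes k}(\mathcal A)^{1/2}. \tag{A5}$$

We require $kh(4\rho)\le1/(8A)$. Then any set with $\langle\mu^{\otimes k}(\mathcal A)\rangle\le Ce^{-L/2A}$ contributes at most $Ce^{-L/8A}$ to $\langle|S[K]|\rangle$. By (A3), we may discard the lists that are not free.

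**Step 2: the other terms are close to pairings.** For a free list, write

$$\tau^r=\sum_jO_{rj}\sigma^j+e^r,$$

with $e^r$ orthogonal to the $\sigma$'s. By (A2), $|O_{rj}|\le\lambda^{-1/2}$. The basis of the span dual to the $\sigma^j$ consists of vectors of length at most $(\lambda L)^{-1/2}$. Evaluating $Q$ between these vectors gives

$$|(O^TO-I)_{jj'}|\le\rho/\lambda. \tag{A6}$$

Suppose first that some entry $O_{rj}$ is at distance at least $\alpha$ from $\{0,\pm1\}$. Replace row $r$ by a point $o$ of a fixed finite net, of $\ell^1$ mesh $\sqrt\rho$, in the compact set of rows with this property and this bound on the entries. By (A4), $\|\tau^r-\sum_lo_l\sigma^l\|^2\le4\rho L$. Thus

$$\operatorname{dist}\Big(o_j\sigma^j_i+\sum_{l\ne j}o_l\sigma^l_i,\ \{\pm1\}\Big)<\frac\alpha2$$

at all but $16\rho L/\alpha^2$ sites $i$.

At a given site, this inequality cannot hold for both signs of $\sigma^j_i$, because $o_j$ would then be within $\alpha/2$ of $\{0,\pm1\}$. So, given $o$, $j$ and the other replicas, $\sigma^j$ lies in a fixed Hamming ball of radius $16\rho L/\alpha^2$.

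The lists $\sigma$ arising in this way therefore have $\mu^{\otimes k}$-measure at most $Ce^{Lh(16\rho/\alpha^2)}\max\mu$. Choose $\rho$ so small that $h(16\rho/\alpha^2)\le1/(2A)$. By (E) and Step 1, these lists can be discarded as well.

In the remaining terms, $O$ is entrywise within $\alpha$ of a matrix $\bar O$ with entries in $\{0,\pm1\}$. Take $3k\alpha\le1/2$ and $\rho\le\min(\alpha^2,\lambda/4)$. By (A6), each entry of the integer matrix $\bar O^T\bar O-I$ has modulus less than one. Hence $\bar O$ is orthogonal, and so it is a signed permutation matrix.

Each $\tau^r$ is then within distance $(k+1)\alpha\sqrt L$ of the corresponding $\pm\sigma^j$. In other words, there are a permutation $\pi$ and sets $F_1,\dots,F_k$, each of size at most $k^2\alpha^2L$, such that $\tau^{\pi(r)}$ is obtained from $\sigma^r$, up to sign, by flipping the spins in $F_r$. These sets are not all empty, since $x$ is not a pairing.

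**Step 3: terms close to pairings cancel.** Assign one such label $(\pi,F_1,\dots,F_k)$ to each remaining $x$, by a deterministic rule. Let $K_*$ be the restriction of $K$ to one label. Put $F=\bigcup_rF_r$ and $m=|F|$, so that $1\le m\le\theta L$ with $\theta=k^3\alpha^2$.

Let $G$ be the part of $H$ made of the couplings between $F$ and its complement. Then $u\le m$, and (A3) holds for the remainder $H'$. Apply (9) to $K_*$.

The doubled configuration $y$ is determined by the list $(\sigma^1,\dots,\sigma^k,\tilde\sigma^1,\dots,\tilde\sigma^k)$. For $i\in F$ and $j\notin F$, the coefficient of $J_{ij}$ in $\Delta_G(y)$ is

$$2\sum_{r:\,i\in F_r}\big(\sigma^r_i\sigma^r_j-\tilde\sigma^r_i\tilde\sigma^r_j\big).$$

For fixed $i$, this is twice the $j$th coordinate of a nontrivial combination of the $2k$ replicas, with coefficients in $\{0,\pm1\}$.

Suppose the doubled list is free. By (A2), the squares of these coefficients, summed over $j\notin F$, add up to at least $4(\lambda L-4k^2m)$. We require $8k^2\theta\le\lambda$, so this is at least $2\lambda L$. Each coupling has variance at least $1/(2L)$, and therefore

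$$\langle\Delta_G(y)^2\rangle\ge\lambda m .$$

Flipping a fixed set of spins is a bijection of $\Omega$. By Cauchy–Schwarz, the sum of $|W'(y)|$ over any set of doubled lists is thus at most the square root of its $\mu'^{\otimes2k}$-measure. Treating free and non-free lists separately, (9) and (A3) give

$$\langle|S[K_*]|\rangle\le e^{8k^2B^2m}\big(e^{-\lambda t^2m/4}+Ce^{-L/8A}\big).$$

There are at most $k!\binom Lm2^{km}$ labels with a given $m$. Since $t^2\ge L^{2\delta}$, the first term sums over all labels to at most $Ce^{-\lambda t^2/8}$. The second sums to at most

$$C\exp\Big\{L\Big[h(\theta)+(k\ln2+8k^2B^2)\theta-\frac1{8A}\Big]\Big\},$$

which is at most $Ce^{-L/16A}$ if $\alpha$ is small enough.

All the conditions on $\alpha$ involve only $k$, $A$ and $B$, so $\rho$ can be chosen afterwards. Adding the three steps,

$$\langle|S[K]|\rangle\le C\big(e^{-\lambda t^2/8}+e^{-L/16A}\big)\le e^{-L^\delta}$$

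for large $L$. ∎
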